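# The exact number of solutions of non-critical Toda systems on flat tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Lin proved an upper bound $N$ for the number of solutions of the $SU(3)$ Toda system on a flat torus with non-critical integer sources. We prove that the bound is attained for every choice of source strengths: on all but finitely many tori, and for generic positions of the sources, there are exactly $N$ solutions, all nondegenerate. For one source this proves their conjectures on the number of solutions, on nondegeneracy, and on the number of even solutions. We also extend the bound to $SU(n)$ and show that, counted with multiplicity, it is an equality for every torus and every position of the sources.

## 1. Introduction

Let $p_1,\dots,p_r$ be distinct points of $E_\tau=\mathbb C/(\mathbb Z+\mathbb Z\tau)$, let $n\ge2$, and let $m_{i,k}\in\mathbb Z_{\ge0}$. The $SU(n)$ Toda system is

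$$\Delta u_i+2e^{u_i}-e^{u_{i-1}}-e^{u_{i+1}}=4\pi\sum_{k=1}^r m_{i,k}\delta_{p_k}\quad\text{on }E_\tau,\qquad 1\le i\le n-1. \tag{1.1}$$

Here and below, terms with an index out of range are omitted. Solutions are real, and $u_i-2m_{i,k}\log|z-p_k|$ is smooth near $p_k$. A solution is *nondegenerate* if the linearized system has no nonzero smooth solution on $E_\tau$.

We always assume the *non-critical* condition

$$\gcd\Big(n,\ \sum_{i,k} i\,m_{i,k}\Big)=1. \tag{1.2}$$

It says that none of the masses $\int e^{u_i}$ lies in $4\pi\mathbb Z$. For $n=3$ it reads $\sum_k m_{1,k}\not\equiv\sum_k m_{2,k}\pmod 3$. Put

$$N=\frac1n\prod_{k=1}^r\ \prod_{1\le i<j\le n}\frac{m_{i,k}+\dots+m_{j-1,k}+j-i}{j-i}.$$

For $n=3$ this is

$$N=\frac1{3\cdot2^r}\prod_{k=1}^r(m_{1,k}+1)(m_{2,k}+1)(m_{1,k}+m_{2,k}+2).$$

When $n=3$ and $r=1$, we take $p_1=0$ and write $m_i=m_{i,1}$. If $m_1,m_2$ are not both odd, $2N_e$ denotes the unique even number among $m_1+1$, $m_2+1$, $m_1+m_2+2$.

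### Previous results

For $n=2$ and one source, the generic count is due to Chai, Lin and Wang [CLW]. For $n=3$, the best results I know of are the following.

* Solutions exist [BJMR], and there are at most $N$ of them. This bound is the main theorem of Chen and Lin [CL, Theorem 1.1].
* For one source, Chen and Lin conjectured that on all but finitely many tori there are exactly $N$ solutions, all nondegenerate [CL, Conjectures 1.7 and 1.8]. They verified the count for $(m_1,m_2)=(0,1),(0,2),(0,4)$.
* For one source, there is no even solution if $m_1,m_2$ are both odd [CL, Theorem 1.4]. Otherwise there are at most $N_e$. Generic equality was proved under extra conditions on $(m_1,m_2)$ and left open in general [CL, Theorem 1.5 and Remark 6.3].
* Lee, Li, Wei, Yang and Zhang [LLWYZ] recently computed the Leray–Schauder degree of singular $SU(3)$ Toda systems. For (1.1) their formula evaluates to $N$. Without nondegeneracy, the degree does not determine the number of distinct solutions.

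### New results

**Theorem 1.** *Let $n=3$, and fix strengths $m_{i,k}$ satisfying (1.2). There is a finite set $\mathcal E$ of algebraic numbers such that the following hold whenever the $j$-invariant of $E_\tau$ is not in $\mathcal E$.*

*(a) If $r=1$, then (1.1) has exactly $N$ solutions, all nondegenerate. If $m_1,m_2$ are not both odd, exactly $N_e$ of them are even.*

*(b) For any $r$, and for all $(p_1,\dots,p_r)$ outside a proper closed analytic subset of the configuration space of $E_\tau$, system (1.1) has exactly $N$ solutions, all nondegenerate.*

Thus the Chen–Lin bound is sharp for all strengths and any number of sources. Exceptional tori do occur [CL, Theorems 1.9 and 1.10].

**Theorem 2.** *Let $n\ge2$ and assume (1.2). For every $\tau$ and all distinct $p_1,\dots,p_r$, the solutions of (1.1) correspond bijectively to the zeros of the polynomial system (2.3) below. That system has exactly $N$ zeros counted with multiplicity. A zero is simple if and only if the corresponding solution is nondegenerate.*

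*In particular, (1.1) has at least one and at most $N$ solutions, and it has exactly $N$ if and only if all are nondegenerate.*

Lemma 3.1, used for Theorem 2, also proves [CL, Conjecture 4.5]. For $n\ge4$ I do not prove that the zeros are generically simple.

### Tools

The reduction to a polynomial system and the use of Bézout's theorem follow [CL]. Besides standard facts and [CL, Theorem 1.4], we use two published theorems. One is the transversality theorem of Mukhin, Tarasov and Varchenko, stated in Section 5. The other is the following.

**Halphen's theorem** (see [GUW]). *If a monic linear differential operator has rational coefficients bounded at $\infty$, and all its solutions are meromorphic on $\mathbb C$, then it has a basis of solutions $R_i(z)e^{\chi_iz}$ with $R_i$ rational.*

The main new argument is in Section 4. If multiple zeros existed on every torus, one of their coordinates would have real limits as $\tau\to i\infty$. There are no modular forms of weight two, so these limits would all vanish. A parity argument then gives a contradiction.

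## 2. The polynomial system

We write partitions in increasing order, $0\le\lambda_1\le\dots\le\lambda_n$. Let $V_\lambda$ be the corresponding irreducible $GL_n$-module. Choose partitions $\lambda^k$ with $\lambda^k_{i+1}-\lambda^k_i=m_{i,k}$, and put $d=\sum_k|\lambda^k|$. Then (1.2) says $\gcd(d,n)=1$, and Weyl's dimension formula gives

$$N=\frac1n\prod_k\dim V_{\lambda^k}.$$

The *exponents* of $\lambda$ are $e_j=\lambda_j+j-1-|\lambda|/n$. They depend only on the differences $\lambda_{i+1}-\lambda_i$.

To keep track of multiplicities, we allow coefficients in a local ring $R$. It will be $\mathbb C$, a finite-dimensional local $\mathbb C$-algebra, or $\mathbb C\{\tau-\tau_0\}[t]/(t^\rho)$. A linear ODE over $R$ is a finite system of linear ODEs over $\mathbb C$, possibly with a holomorphic parameter. We write $\partial=\partial/\partial z$ and $\operatorname{Wr}$ for the Wronskian.

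### Local conditions

Let

$$L=\partial^n+\sum_{j=2}^nW_j\partial^{n-j}$$

have a regular singularity at $0$ with indicial polynomial $\prod_j(s-e_j)$. The Frobenius recursion gives unique series $\psi_i=z^{e_i}(1+O(z))$ that contain no term $z^{e_j}$ with $j>i$ and satisfy

$$z^nL\psi_i=\sum_{j>i}Q_{ij}z^{e_j} \tag{2.1}$$

for some constants $Q_{ij}$. Give the coefficient of $z^{l-j}$ in $W_j$ weight $l$. Then $Q_{ij}$ is a polynomial over $\mathbb Q$ in these coefficients, homogeneous of weight $e_j-e_i$.

The singularity is *apparent* if all $Q_{ij}$ vanish. In that case the $\psi_i$ converge and form a basis of solutions, and the local monodromy is the scalar $e^{-2\pi i|\lambda|/n}$.

Conversely, the singularity is apparent if $L$ has a basis of solutions in $z^{e_1}R[[z]]$. Indeed, the recursion shows that each such solution $f$ equals $\sum f_i\psi_i$, where $f_i$ is its coefficient of $z^{e_i}$. For a basis the matrix of these coefficients is invertible, so each $\psi_i$ is a solution.

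### The global system

Let $\zeta_1$ be the Weierstrass zeta function and put $\zeta_{i+1}=-\zeta_i'/i$. Then $\zeta_i-z^{-i}$ is holomorphic at $0$. Set

$$W_j=b_j+\sum_{k=1}^r\sum_{i=1}^jb_{j,i,k}\,\zeta_i(z-p_k). \tag{2.2}$$

The numbers $b_{j,j,k}$ are fixed by requiring the exponents at $p_k$ to be those of $\lambda^k$. The unknowns are $b_j$, of weight $j$, and $b_{j,i,k}$ for $i<j$, of weight $j-i$. Let $X$ be the scheme defined by

$$\sum_kb_{j,1,k}=0\quad(2\le j\le n),\qquad Q_{ij}^{(k)}=0\quad(1\le i<j\le n,\ 1\le k\le r), \tag{2.3}$$

where $Q^{(k)}_{ij}$ is computed at $p_k$. The first equations say that the $W_j$ are elliptic. There are as many equations as unknowns.

**Lemma 2.1.** *Let $L$ solve (2.3) over $R$. The monodromy along either basic period has characteristic polynomial $x^n+(-1)^n$. In a suitable basis of solutions, the monodromy group is a finite irreducible subgroup of $SU(n)\subset SL_n(\mathbb C)$.*

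*Proof.* The Wronskian is constant, so the period monodromies $M_1,M_2$ have determinant one. Their commutator is the product of the local monodromies. This is the scalar $\theta=e^{\pm2\pi id/n}$, a primitive $n$-th root of unity. So $M_i$ is conjugate to $\theta^{\pm1}M_i$, which determines its characteristic polynomial.

By Cayley–Hamilton, $M_i^{2n}=1$. Hence the monodromy representation $\pi$ factors through a finite group $G$. Let $\pi_0$ be its reduction modulo the maximal ideal of $R$. The matrix $|G|^{-1}\sum_g\pi(g)\pi_0(g)^{-1}$ reduces to the identity and intertwines $\pi_0$ with $\pi$. So $\pi$ is conjugate to $\pi_0$, which can be made unitary.

On an invariant subspace of dimension $l$, taking the determinant of the commutator gives $\theta^l=1$. Thus $\pi_0$ is irreducible. ∎

**Proposition 2.2.** *Solutions of (1.1) correspond bijectively to points of $X$. A solution is nondegenerate if and only if the tangent space of $X$ at the corresponding point is zero.*

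*Proof.* We use the standard Frenet frame construction (see [LWY], [CL]), in a form that also covers the linearized system.

Define $h_1,\dots,h_n>0$ by $h_{j+1}/h_j=e^{u_j}/4$ and $\prod h_j=1$. Away from the sources, (1.1) is equivalent to

$$\partial\bar\partial\log h_j=h_{j+1}/h_j-h_j/h_{j-1}.$$

This is the compatibility condition of the following system for $v_1,\dots,v_n\in\mathbb C^n$:

$$\partial v_j=v_{j+1}+(\partial\log h_j)v_j,\qquad \bar\partial v_j=-(h_j/h_{j-1})v_{j-1}. \tag{2.4}$$

The system preserves the relations $\langle v_i,v_j\rangle=\delta_{ij}h_j$.

*From a solution to a point of $X$.* Take a frame satisfying these relations. Then $y=v_1$ is holomorphic, has unitary monodromy, and satisfies $|\operatorname{Wr}y|=1$. Its components are a basis of solutions of

$$L=(\partial-\partial\log h_n)\cdots(\partial-\partial\log h_1). \tag{2.5}$$

So the coefficients of $L$ are doubly periodic and holomorphic away from the sources.

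Near a source, placed at $0$, we have $h_j=|z|^{2s_j}g_j$ with $s_j=e_j-j+1$ and $g_j$ smooth and positive. By (2.5), $L$ has a regular singularity with exponents $e_j$. The vectors $\tilde v_j=z^{-s_j}v_j$ satisfy

$$\partial\tilde v_j=z^{m_j}\tilde v_{j+1}+(\partial\log g_j)\tilde v_j,\qquad \bar\partial\tilde v_j=-\bar z^{\,m_{j-1}}(g_j/g_{j-1})\tilde v_{j-1}.$$

This compatible system is smooth across $0$. Hence $z^{-e_1}y$ is holomorphic at $0$, and $L\in X$.

*From a point of $X$ to a solution.* By Lemma 2.1 there is a basis $y$ of solutions with unitary monodromy and $|\operatorname{Wr}y|=1$. By Schur's lemma it is unique up to a unitary matrix.

Let $v_j$ be the Gram–Schmidt orthogonalization of $y,y',\dots,y^{(n-1)}$, and put $h_j=|v_j|^2$. The $h_j$ are doubly periodic and (2.4) holds. Near a source, $y\wedge\dots\wedge y^{(j-1)}$ is $z^{s_1+\dots+s_j}$ times a nonvanishing holomorphic vector. So $|z|^{-2s_j}h_j$ is smooth and positive, and we obtain a solution of (1.1). The two constructions are mutually inverse.

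*Linearization.* Adjoin $\varepsilon$ with $\varepsilon^2=0$ and $\bar\varepsilon=\varepsilon$. Lemma 2.1 and the criterion for apparent singularities hold over $\mathbb C[\varepsilon]$, so both constructions apply unchanged. They match the solutions $u+\varepsilon\phi$, with $\phi$ smooth on $E_\tau$, with the $\mathbb C[\varepsilon]$-points of $X$ lying over $L$. The former are the kernel of the linearized system, and the latter are the tangent space. ∎

## 3. Proof of Theorem 2

The equations (2.3) have weighted degrees at most $j-1$ and $e_j-e_i$, respectively. Call their homogeneous parts of these weights the *top forms*.

By (2.2), the coefficient of $(z-p_k)^{l-j}$ in $W_j$ is $b_{j,j-l,k}$ for $l<j$. For $l=j$ it is $b_j$ plus terms of lower weight, and for $l>j$ it has weight less than $l$. So the top form of $Q^{(k)}_{ij}$ is the polynomial $Q_{ij}$ of the operator

$$L_k=\partial^n+\sum_{j=2}^n\Big(b_j+\sum_{i=1}^jb_{j,i,k}z^{-i}\Big)\partial^{n-j}.$$

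**Lemma 3.1.** *The top forms have no common zero except the origin.*

*Proof.* Take a common zero, and put $\gamma_k=|\lambda^k|/n$. Each solution of $L_k$ is $z^{-\gamma_k}$ times an entire function. Halphen's theorem, applied to $z^{\gamma_k}L_kz^{-\gamma_k}$, gives a basis $z^{-\gamma_k}R_i(z)e^{\chi_iz}$ of solutions of $L_k$.

Let $w_i$ be the Wronskian of the first $i$ of these solutions, with $w_0=1$. Then $L_k=(\partial-f_n)\cdots(\partial-f_1)$, where $f_i=(\log(w_i/w_{i-1}))'$ is rational and

$$f_i=\chi_i+c_{i,k}z^{-1}+O(z^{-2})\quad(z\to\infty),\qquad c_{i,k}\in\mathbb Z-\gamma_k.$$

Derivatives of the $f_i$ are $O(z^{-2})$. Comparing the terms of order $1$ and $z^{-1}$ therefore gives

$$P(s):=s^n+\sum_jb_js^{n-j}=\prod_i(s-\chi_i),\qquad \frac{\sum_jb_{j,1,k}s^{n-j}}{P(s)}=-\sum_i\frac{c_{i,k}}{s-\chi_i}.$$

The polynomial $P$ does not depend on $k$. Sum the second identity over $k$. The left side becomes zero, by the first equations of (2.3). Taking the residue at a root of $P$ of multiplicity $l$ gives $l\sum_k\gamma_k=ld/n\in\mathbb Z$. Hence $l=n$.

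Since $P$ has no $s^{n-1}$ term, all $\chi_i$ vanish. Thus $f_i=O(z^{-1})$, and the coefficient of $\partial^{n-j}$ in $L_k$ is $O(z^{-j})$. So all the unknowns vanish. ∎

By Lemma 3.1, the top forms are a regular sequence. The weighted Bézout theorem then shows that $X$ is finite, of length equal to the product of the degrees divided by the product of the weights:

$$\dim\mathbb C[X]=\frac{(n-1)!}{n!}\prod_k\prod_{i<j}\frac{\lambda_j^k-\lambda_i^k+j-i}{j-i}=N.$$

Together with Proposition 2.2, this proves Theorem 2. ∎

**The discriminant.** The top forms have rational coefficients and do not depend on $\tau$ or the $p_k$. Choose $N$ monomials that form a basis modulo the top forms. By induction on the weight they span $\mathbb C[X]$ for all parameter values, so they are a basis of it.

The same induction shows that the multiplication table in this basis is polynomial in the coefficients of (2.3). This has two consequences.

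* The points of $X$ stay bounded when the coefficients do, since their coordinates are eigenvalues of multiplication matrices.
* The determinant $\mathfrak d$ of the trace form is a polynomial in the coefficients. It is nonzero exactly when $X$ is reduced, that is, when $X$ has $N$ distinct points.

## 4. One source for $SU(3)$

Let $n=3$, $r=1$ and $p_1=0$. Then

$$L=\partial^3-(\alpha\wp+B)\partial+\beta\wp'+A\wp+C,$$

where $\beta\in\mathbb Q$ and

$$\alpha=\tfrac13\big((m_1+1)^2+(m_1+1)(m_2+1)+(m_2+1)^2\big)-1>0.$$

The equations of $X$ are $Q_{12},Q_{23},Q_{13}\in\mathbb Q[A,B,C,g_2,g_3]$, where $g_2,g_3$ are the Weierstrass invariants. Give $A,B,C,g_2,g_3$ the weights $1,2,3,4,6$. The equations are then homogeneous, of weights $m_1+1$, $m_2+1$, $m_1+m_2+2$. So $\mathfrak d\in\mathbb Q[g_2,g_3]$ is weighted homogeneous. We must show that it is not the zero polynomial.

The reflection $z\mapsto-z$ acts by $\iota(A,B,C)=(-A,B,-C)$. Each equation is even or odd under $\iota$ according to the parity of its weight. By (2.5) and Proposition 2.2, the fixed points of $\iota$ in $X$ correspond to the even solutions.

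By homogeneity we may rescale the lattice. In this section it is $2\pi i(\mathbb Z+\mathbb Z\tau)$.

### 4.1. A constraint on families of multiple points

The next lemma is a bilinear relation. It reflects the familiar principle that the accessory parameter $B$ is the derivative of an action with respect to the modulus (compare [ZT]).

**Lemma 4.1.** *Let $\rho\ge2$. If $A,B,C\in\mathbb C\{\tau-\tau_0\}[t]/(t^\rho)$ solve the equations of $X$, then $B$ is independent of $t$.*

*Proof.* Subscripts $\tau$ and $t$ denote derivatives at fixed $z$. Identities containing a $t$-derivative are taken modulo $t^{\rho-1}$.

Write the equation in companion form $\Phi'=\Gamma\Phi$, where the columns of $\Phi$ are $(y,y',y'')^T$. The matrix $\Gamma_t$ has last row $(-A_t\wp-C_t,\ B_t,\ 0)$, and its other rows are zero. Hence $\operatorname{tr}(\Gamma\Gamma_t)=B_t$.

By Lemma 2.1 we may choose $\Phi$ with monodromy independent of $\tau$ and $t$. Then $U=\Phi_\tau\Phi^{-1}$ is single-valued, and

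$$U(z+2\pi i)=U(z),\qquad U(z+2\pi i\tau)=U(z)-2\pi i\,\Gamma(z).$$

Integrate $\operatorname{tr}(U\Gamma_t)$ around a period parallelogram centred at $0$. This shows that $B_t$ is a nonzero constant multiple of $\operatorname{Res}_0\operatorname{tr}(U\Gamma_t)$. We show that this residue is zero.

Near $0$ write $\Phi=\Psi K$, where $K$ is independent of $z$ and $\Psi$ is the Wronskian matrix of $\psi_1,\psi_2,\psi_3$. Then

$$\Psi=z^{-D}H(z)z^{\mathbf e},\qquad D=\operatorname{diag}(0,1,2),\quad \mathbf e=\operatorname{diag}(e_1,e_2,e_3),$$

with $H$ holomorphic and invertible at $0$. Since $\Psi^{-1}\Gamma_t\Psi=(\Psi^{-1}\Psi_t)'$, we get

$$\operatorname{tr}(U\Gamma_t)=\operatorname{tr}\big(H_\tau H^{-1}\,z^{D}\Gamma_tz^{-D}\big)+\big(\operatorname{tr}(K_\tau K^{-1}\Psi^{-1}\Psi_t)\big)'.$$

The first term is holomorphic at $0$, by the form of $\Gamma_t$. The second is the derivative of a meromorphic function, because the $e_j$ differ by integers. So the residue vanishes, and $B_t\equiv0$ modulo $t^{\rho-1}$. ∎

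### 4.2. The limit $\tau\to i\infty$

Put $q=e^{2\pi i\tau}$ and $x=e^z$. For $|q|<|x|<1$ we have $\wp=\varphi+c(q)$, where

$$\varphi=\sum_{l\ge1}\frac{l(x^l+q^lx^{-l})}{1-q^l}=\frac{x}{(1-x)^2}+q(x+x^{-1})+O(q^2).$$

The functions $c,g_2,g_3$ are holomorphic at $q=0$. In the coordinates $A$, $S=B+\alpha c(q)$, $T=C+Ac(q)$, the operator is

$$L=\partial^3-S\partial+T+\varphi\,(A-\alpha\partial)+\beta\varphi'.$$

Let $M\in SL_3(\mathbb C)$ be its monodromy along $|x|=1/2$. It is holomorphic in $(A,S,T,q)$ for $|q|<1/2$, including $q=0$. Let $\Sigma$ be the analytic space defined by

$$\operatorname{tr}M=\operatorname{tr}M^{-1}=0.$$

For $q\neq0$, apply Lemma 2.1 to the local rings of $X$. It shows that $X$ is a *subscheme* of the fibre of $\Sigma$ over $q$.

**Lemma 4.2.** *Near any point $(A_0,S_0,T_0,0)$ of $\Sigma$, the space $\Sigma$ is a smooth graph*

$$S=S_0+q\,h(A,q),\qquad T=T_0+q\,k(A,q).$$

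*The function $h(A,0)$ is a polynomial of degree exactly two. Its critical point is the rational number*

$$A^*=\frac{3\alpha T_0}{2(S_0-1)}.$$

*If $A_0=T_0=0$, then $h$ is even in $A$ and $k$ is odd in $A$.*

*Proof.* **The graph.** At $q=0$, the only singularity in $|x|<1$ is the regular singularity $x=0$. Its exponents are the roots of $s^3-Ss+T$.

Let $a_1,a_2,a_3$ be the roots of $P(s)=s^3-S_0s+T_0$. The numbers $e^{2\pi ia_j}$ are the three cube roots of unity. So the $3a_j$ are integers representing the three classes modulo $3$. It follows that $S_0,T_0\in\mathbb Q$ and $9S_0\equiv1\pmod 3$. In particular $S_0\ne1$.

The $a_j$ are distinct, and so are their exponentials. Hence at $q=0$ the map $(S,T)\mapsto(\operatorname{tr}M,\operatorname{tr}M^{-1})$ is locally biholomorphic. It is also independent of $A$. The implicit function theorem now gives the graph.

**First order in $q$.** Fix $A$, and put $S_1=h(A,0)$, $T_1=k(A,0)$ and $t_\pm(s)=A-\alpha s\pm\beta$. On $\Sigma$ write $L=L_0+qL_1+O(q^2)$. Then

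$$L_0x^s=P(s)x^s+t_+(s)x^{s+1}+\cdots,$$
$$L_1x^s=t_-(s)x^{s-1}+(T_1-S_1s)x^s+t_+(s)x^{s+1}.$$

Let $a$ be a root of $P$. The eigenvalue $e^{2\pi ia}$ of $M$ is simple and constant on $\Sigma$. So near $|x|=1/2$ there is a solution $x^a(f_0+qf_1+\cdots)$ with single-valued $f_j$, where

$$f_0=1-\frac{t_+(a)}{P(a+1)}\,x+\cdots.$$

We have $L_0(x^af_1)=-L_1(x^af_0)$. Since $L_0$ is regular singular at $x=0$, variation of constants shows that $f_1$ extends meromorphically to $x=0$. As $P(a+l)\neq0$ for integers $l\neq0$, the pole is at most simple, with coefficient $-t_-(a)/P(a-1)$. Comparing coefficients of $x^a$ gives

$$T_1-S_1a=\frac{g(a)}{P(a+1)}+\frac{g(a-1)}{P(a-1)}, \tag{4.1}$$

where, with $u=s+\frac12$,

$$g(s)=t_+(s)t_-(s+1)=(A-\alpha u)^2-(\beta+\alpha/2)^2.$$

For a polynomial $f(s)$, define

$$\langle f\rangle=\sum_{j=1}^3\frac{f(a_j)}{P'(a_j)P(a_j+1)},\qquad \mu_l=\langle u^l\rangle.$$

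Recall that $\sum_ja_j^l/P'(a_j)$ equals $0,0,1$ for $l=0,1,2$. Multiply (4.1) by $a/P'(a)$ and sum over the roots. The left side becomes $-S_1$. The first term on the right becomes $\langle sg\rangle$. The second becomes $-\langle(s+1)g\rangle$, because the residues of $(s+1)g(s)/(P(s)P(s+1))$ sum to zero. Therefore

$$h(A,0)=\langle g\rangle=\mu_0A^2-2\alpha\mu_1A+\text{const}. \tag{4.2}$$

**The coefficients.** For $l=0,1,2$ we have $\langle u^lP(s)\rangle=0$ and $\langle u^lP(s+1)\rangle=\delta_{l,2}$. Direct expansion gives

$$P(s+1)-P(s)=3u^2+\tfrac14-S_0,$$
$$(\tfrac32-u)P(s+1)+(\tfrac32+u)P(s)=2(1-S_0)u+3T_0.$$

Apply $\langle\cdot\rangle$ to the first identity, to the second, and to $u$ times the second:

$$3\mu_2+(\tfrac14-S_0)\mu_0=0,\qquad 2(1-S_0)\mu_1+3T_0\mu_0=0,\qquad 2(1-S_0)\mu_2+3T_0\mu_1=-1.$$

If $\mu_0=0$, the first two relations give $\mu_2=\mu_1=0$, since $S_0\ne1$. This contradicts the third. So $\mu_0\neq0$, and the critical point of (4.2) is $\alpha\mu_1/\mu_0=A^*$.

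**Symmetry.** For $q\ne0$, the substitution $z\mapsto2\pi i\tau-z$ preserves the annulus $|q|<|x|<1$ and reverses its generating loop. It sends $L$ to $-\iota L$. Hence $(A,S,T)\mapsto(-A,S,-T)$ interchanges $\operatorname{tr}M$ and $\operatorname{tr}M^{-1}$. By continuity this also holds at $q=0$. If $A_0=T_0=0$, uniqueness of the graph gives the stated parities. ∎

### 4.3. The discriminant is not zero

**Proposition 4.3.** *The polynomial $\mathfrak d(g_2,g_3)$ is not identically zero.*

*Proof.* Suppose that it is. Let $Z\subset\mathbb C^5$ be the set of $(A,B,C,g_2,g_3)$ at which the three equations and their Jacobian in $(A,B,C)$ vanish. Its fibre over $(g_2,g_3)$ is the set of multiple points of $X$. The projection $Z\to\mathbb C^2$ is finite, surjective, and equivariant under weighted scaling. So it is an unramified covering of positive degree over a nonempty, scaling-invariant, Zariski open set $\Omega$.

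**Step 1: a trace identity.** The sum of $A^2$ over a fibre of $Z$ is holomorphic on $\Omega$ and locally bounded on $\mathbb C^2$. It therefore extends to an entire function of $(g_2,g_3)$ of weight $2$. No monomial in $g_2,g_3$ has weight $2$, so this function is zero.

The complement of $\Omega$ involves only finitely many $j$-invariants. Hence $(g_2(q),g_3(q))\in\Omega$ for small $q\neq0$. There the multiple points form finitely many bounded branches, each a convergent Puiseux series in $q$. Letting $q\to0$ gives

$$\sum_{\text{branches}}A(0)^2=0. \tag{4.3}$$

**Step 2: each $A(0)$ is real.** Fix a branch. Its limit $(A_0,S_0,T_0,0)$ lies in $\Sigma$, so Lemma 4.2 applies. Since $X$ is a subscheme of a fibre of $\Sigma$, its local ring at the point of this branch is $\mathbb C[t]/(t^{\rho(q)})$. Here $t=A-A(q)$ and $\rho(q)\ge2$.

Take a disc of small nonzero values of $q$ on which the branch is single-valued. Let $\rho$ be the minimum of $\rho(q)$ on this disc. Substituting $A=A(q)+t$ into the graph $\Sigma$ gives a solution of the equations of $X$ modulo $t^\rho$, holomorphic in $\tau$.

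By Lemma 4.1, $B$, and hence $S$, is independent of $t$ modulo $t^\rho$. Thus

$$\partial_A^lh(A(q),q)=0\qquad(1\le l<\rho). \tag{4.4}$$

By analytic continuation, (4.4) holds along the whole branch, including its limit at $q=0$. Since $h(A,0)$ has degree exactly two, we conclude that

$$\rho=2,\qquad A_0=\frac{3\alpha T_0}{2(S_0-1)}\in\mathbb Q.$$

**Step 3: each branch is fixed by $\iota$.** By (4.3) and Step 2, every branch has $A_0=0$. As $\alpha\ne0$, it also has $T_0=0$. So $h$ is even in $A$, and $\partial_Ah(0,q)=0$.

Since $\partial_A^2h(0,0)\ne0$, the only nearby solution of $\partial_Ah=0$ is $A=0$. By (4.4), $A(q)\equiv0$. Since $k$ is odd, $T(q)\equiv0$, and so $C(q)\equiv0$.

**Step 4: parity.** For some $q\neq0$ we have now found a point $(0,B_*,0)$ of $X$ with local ring $\mathbb C[A]/(A^2)$. Its tangent space is spanned by a vector $(1,0,C_1)$.

If $m_1,m_2$ are both odd, this is impossible, because there are no even solutions [CL, Theorem 1.4].

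Otherwise one equation, $Q_{\rm ev}$, is even under $\iota$, and the other two are odd. The $B$-derivatives of the odd equations vanish at $(0,B_*,0)$. The vector $(0,1,0)$ is not tangent to $X$, so $\partial_BQ_{\rm ev}\neq0$ there. Now substitute

$$(A,B,C)=(t,\ B_*+\kappa t^2,\ C_1t).$$

The odd equations become odd functions of $t$ that vanish modulo $t^2$. So they vanish modulo $t^3$. The even equation becomes $(\kappa\,\partial_BQ_{\rm ev}+\text{const})\,t^2$ modulo $t^3$, which vanishes for a suitable $\kappa$.

Thus the two-dimensional local ring surjects onto $\mathbb C[t]/(t^3)$. This is a contradiction. ∎

**Proof of Theorem 1(a).** A nonzero weighted homogeneous element of $\mathbb Q[g_2,g_3]$ vanishes for only finitely many $j$-invariants, all of them algebraic. For every other torus $X$ is reduced. Theorem 2 then gives exactly $N$ solutions, all nondegenerate.

Suppose $m_1,m_2$ are not both odd. The odd equations vanish identically on the $B$-axis, so the even solutions correspond to the roots of $Q_{\rm ev}(0,B,0)$. This polynomial has degree exactly $N_e$; otherwise all top forms would vanish on the $B$-axis, contrary to Lemma 3.1. At a multiple root, $(0,1,0)$ would be tangent to $X$. So when $X$ is reduced, there are $N_e$ distinct roots. ∎

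## 5. Several sources

We split one source into two. The construction is modelled on the smoothing of limit linear series [EH], and it works for every $n$.

An $n$-dimensional space of holomorphic germs has *type $\lambda$* at $0$ if the vanishing orders of its elements are $\kappa_i=\lambda_i+i-1$. Its Wronskian then vanishes to order $|\lambda|$. Every nearby space has a unique basis

$$f_i=z^{\kappa_i}+\sum_{j\notin\{\kappa_1,\dots,\kappa_n\}}a_{ij}z^j. \tag{5.1}$$

It has type $\lambda$ exactly when the $|\lambda|$ coefficients $a_{ij}$ with $j<\kappa_i$ vanish. We call these coefficients the *type equations*.

Write $V_\lambda\otimes V_\mu=\bigoplus_\nu V_\nu^{\oplus c^\nu_{\lambda\mu}}$. We use the following case of the transversality theorem for real osculating flags.

**Theorem** (Mukhin–Tarasov–Varchenko [MTV, §6]). *Let $|\nu|=|\lambda|+|\mu|$. Consider the affine space, of dimension $|\nu|$, of $n$-dimensional spaces of polynomials with degrees $\nu_i+i-1$. Exactly $c^\nu_{\lambda\mu}$ of its points have type $\lambda$ at $0$ and type $\mu$ at $1$. At each of them, the $|\nu|$ type equations have independent differentials.*

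For a vector function $F$ with $\operatorname{Wr}F\not\equiv0$, let $L[F]$ be the monic operator of order $n$ that annihilates the components of $(\operatorname{Wr}F)^{-1/n}F$. It is unchanged when $F$ is multiplied by a scalar function or by a constant invertible matrix. If the components of $F$ span a space of type $\lambda$ at $p$, then $L[F]$ has an apparent singularity at $p$ with the exponents of $\lambda$. The same holds over $\mathbb C[\varepsilon]$ when the type equations vanish.

**Proposition 5.1.** *Fix $\tau$ and distinct points $p_1=0,p_3,\dots,p_r$. Let $X_\nu$ be the scheme with partitions $\nu,\lambda^3,\dots,\lambda^r$ at these points. Suppose $X_\nu$ is reduced whenever $c^\nu_{\lambda^1\lambda^2}>0$. Then for all small $\xi\ne0$, the scheme $X$ with partitions $\lambda^1,\dots,\lambda^r$ at $0,\xi,p_3,\dots,p_r$ is reduced.*

*Proof.* Fix such a $\nu$, a point $L_0\in X_\nu$, and a basis $y$ of solutions of $L_0$.

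**Step 1: a $d$-parameter family.** Let $\sigma$ be the Weierstrass sigma function, with quasi-periods $\eta_1,\eta_\tau$. The function

$$F=y\cdot\sigma(z)^{|\nu|/n}\prod_{k\ge3}\sigma(z-p_k)^{|\lambda^k|/n}$$

is entire and has types $\nu,\lambda^3,\dots,\lambda^r$ at the given points. It satisfies

$$F(z+\omega)=e^{d\eta_\omega z/n}M_\omega F(z)\qquad(\omega=1,\tau), \tag{5.2}$$

where the $M_\omega$ are scalar multiples of the monodromy matrices.

The entire solutions of (5.2) are the sections of a vector bundle on $E_\tau$. This bundle has degree $d$, because $\operatorname{Wr}F$ is a section of its determinant with $d$ zeros. By Riemann–Roch, the space of sections has dimension at least $d$. Choose a subspace $\Theta$ of dimension $d-1$ that does not contain $F$, and put

$$F_t(z)=(F+G)(z+c),\qquad t=(c,G)\in\mathbb C\times\Theta.$$

For small $t$, the operator $L[F_t]$ has elliptic coefficients, and $\operatorname{Wr}F_t$ has exactly $d$ zeros on $E_\tau$.

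**Step 2: the type equations are coordinates.** There are $d$ type equations at $0,p_3,\dots,p_r$. We claim that they are local coordinates at $t=0$.

Let $(c,G)$ be in the kernel of their differentials, and put $\dot F=cF'+G$. Then $\operatorname{Wr}(F+\varepsilon\dot F)=(1+n\varepsilon f)\operatorname{Wr}F$ with $f$ entire, and $L[F+\varepsilon\dot F]$ is a $\mathbb C[\varepsilon]$-point of $X_\nu$. Since $X_\nu$ is reduced, this operator equals $L_0$. Hence

$$\dot F=fF+KF$$

for a constant matrix $K$. Substituting into the derivative of (5.2) gives

$$(M_\omega^{-1}KM_\omega-K)F(z)=\big(f(z)-f(z+\omega)+cd\eta_\omega/n\big)F(z).$$

The scalar on the right is an eigenvalue of a fixed matrix, so it is constant. The values of $F$ span $\mathbb C^n$, so that matrix is scalar. It is traceless, hence zero.

By irreducibility $K$ is scalar, and $f(z+\omega)-f(z)=cd\eta_\omega/n$. Thus $f'$ is entire and elliptic, so it is a constant, with $f'\omega=cd\eta_\omega/n$ for $\omega=1,\tau$. Legendre's relation $\eta_1\tau-\eta_\tau=2\pi i$ forces $c=0$ and $f'=0$. Then $G\in\mathbb CF\cap\Theta=0$, which proves the claim.

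**Step 3: splitting the source.** Put $\kappa_i=\nu_i+i-1$. Let $b=(b_{ij})$ range over a bounded subset of $\mathbb C^{|\nu|}$, and let $\xi$ be small. By Step 2 we can define $t(b,\xi)$ by requiring

$$a_{ij}=\xi^{\kappa_i-j}b_{ij}\quad(j<\kappa_i)\ \text{ at }0,$$

and requiring the type equations at $p_3,\dots,p_r$ to vanish. The basis (5.1) for $F_t$ then satisfies

$$\xi^{-\kappa_i}f_i(\xi w)=w^{\kappa_i}+\sum_{j<\kappa_i}b_{ij}w^j+O(\xi).$$

These functions are holomorphic in $(w,b,\xi)$ for $|w|<2$, including at $\xi=0$. At $\xi=0$, the $b_{ij}$ are the standard coordinates on the affine space in the Mukhin–Tarasov–Varchenko theorem.

Let $b^0$ be one of the $c^\nu_{\lambda^1\lambda^2}$ points given by that theorem. By the implicit function theorem, there is $b(\xi)\to b^0$ such that $F_{t(b(\xi),\xi)}$ has type $\lambda^1$ at $0$ and type $\lambda^2$ at $\xi$. The prescribed types account for all $d$ zeros of its Wronskian. Hence its operator $L_\xi$ belongs to $X$.

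**Step 4: counting.** As $\xi\to0$, the operator $L_\xi$ tends to $L_0$ away from the sources. In the variable $w=z/\xi$, the operator $\xi^nL_\xi$ tends to the operator of the polynomial space $b^0$. That operator determines the space, because its Wronskian is a constant multiple of $w^{|\lambda^1|}(w-1)^{|\lambda^2|}$. The space in turn determines $\nu$.

So different triples $(\nu,L_0,b^0)$ give different points of $X$ for small $\xi\neq0$. By Theorem 2, the number of triples is

$$\sum_\nu c^\nu_{\lambda^1\lambda^2}\cdot\frac1n\dim V_\nu\prod_{k\ge3}\dim V_{\lambda^k}=N.$$

Since $X$ has length $N$, it is reduced. ∎

**Proof of Theorem 1(b).** We use induction on $r$. The case $r=1$ is part (a).

Replacing $\lambda^1,\lambda^2$ by a partition $\nu$ with $c^\nu_{\lambda^1\lambda^2}>0$ preserves $d$, and hence preserves (1.2). Let $\mathcal E$ be the union of the exceptional sets of these finitely many problems with $r-1$ sources. Fix a torus whose $j$-invariant is not in $\mathcal E$.

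By induction, some configuration $(p_1,p_3,\dots,p_r)$ makes all the $X_\nu$ reduced. After a translation, $p_1=0$. Proposition 5.1 then gives a configuration of $r$ points for which $X$ is reduced.

The discriminant $\mathfrak d$ is holomorphic on the connected set of $(p_1,\dots,p_r)\in\mathbb C^r$ that are distinct modulo the lattice. We have shown that it is not identically zero. Its zero set is invariant under lattice translations, so it defines a proper closed analytic subset of the configuration space. Outside this subset, Theorem 2 gives exactly $N$ solutions, all nondegenerate. ∎

## References

[BJMR] L. Battaglia, A. Jevnikar, A. Malchiodi, D. Ruiz, *A general existence result for the Toda system on compact surfaces*, Adv. Math. 285 (2015).

[CLW] C.-L. Chai, C.-S. Lin, C.-L. Wang, *Mean field equations, hyperelliptic curves and modular forms: I*, Camb. J. Math. 3 (2015); arXiv:1502.03297.

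[CL] Z. Chen, C.-S. Lin, *On number and evenness of solutions of the $SU(3)$ Toda system on flat tori with non-critical parameters*, J. Differential Geom. 125 (2023). Numbering follows arXiv:2109.11721.

[EH] D. Eisenbud, J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986).

[GUW] F. Gesztesy, K. Unterkofler, R. Weikard, *On a theorem of Halphen and its application to integrable systems*, J. Math. Anal. Appl. 251 (2000); arXiv:nlin/0305058.

[LLWYZ] Y. Lee, H. Li, J. Wei, W. Yang, L. Zhang, *Degree counting for singular $SU(3)$ Toda systems*, arXiv:2611.40595 (2026).

[LWY] C.-S. Lin, J. Wei, D. Ye, *Classification and nondegeneracy of $SU(n+1)$ Toda system with singular sources*, Invent. Math. 190 (2012); arXiv:1111.0390.

[MTV] E. Mukhin, V. Tarasov, A. Varchenko, *Schubert calculus and representations of the general linear group*, J. Amer. Math. Soc. 22 (2009); arXiv:0711.4079.

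[ZT] P. Zograf, L. Takhtajan, *On Liouville's equation, accessory parameters, and the geometry of Teichmüller space for Riemann surfaces of genus 0*, Math. USSR-Sb. 60 (1988).
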